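\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\AHP}{\textsc{Aharoni--Haxell}}
\newcommand{\PC}{\textsc{Pure-Circuit}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\nxt}{\operatorname{next}}

\title{The Complexity of Hall's Theorem for Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several of the strongest criteria for a perfect matching in a bipartite hypergraph have only topological proofs. Annamalai gave an efficient algorithm for a slightly strengthened form of Haxell's combinatorial criterion, and Graf and Haxell asked for algorithmic versions of the topological ones.

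We show that, under standard complexity assumptions, two general topological criteria have no such version. The search problem defined by the necessary and sufficient condition of Aharoni and Haxell is PPAD-complete, already for $3$-uniform hypergraphs. Under the topological Hall condition, verified by Meshulam's game, finding a perfect matching is NP-hard, and it is PLS-hard even when winning strategies for the game are supplied. Strengthening either condition by a constant factor does not make the matching easy to find.
\end{abstract}

\medskip
\noindent{\small\textbf{Keywords:} bipartite hypergraphs, matchings, topological Hall theorem, PPAD, PLS.}

\section{Introduction}

Hall's theorem comes with an algorithm: augmenting paths find either a matching or a set that violates Hall's condition. The theorem has powerful extensions to hypergraphs, with applications to colouring, covering and fair allocation. This paper asks whether the extensions proved by topology come with algorithms too.

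An \emph{$r$-uniform bipartite hypergraph} $H=(A,B,E)$ has edges consisting of one vertex of $A$ and $r-1\ge1$ vertices of $B$. For nonempty $S\subseteq A$, let $E_S$ be the set of edges whose $A$-vertex lies in $S$. Two edges \emph{collide} if they share a vertex of $B$; in particular, an edge collides with itself. A \emph{packing} is a set of edges in which no two distinct edges collide. A \emph{perfect matching} is a packing with exactly one edge at each vertex of $A$.

Haxell~\cite{Hax95} proved that a perfect matching exists if, for every $S$, more than $(2r-3)(|S|-1)$ vertices of $B$ are needed to hit $E_S$. Annamalai~\cite{Ann16} showed how to find one in polynomial time when $2r-3$ is replaced by $2r-3+\epsilon$, for fixed $r$ and $\epsilon>0$. Both proofs use alternating trees. The next two theorems rest on Sperner's lemma instead.

Say that a set $D$ of edges \emph{pins} a set $F$ if every edge of $F$ collides with an edge of $D$. A \emph{certificate} for $H$ is a family of packings $M_S\subseteq E_S$, one for each nonempty $S\subseteq A$, such that
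\begin{equation}\label{eq:cert}
\text{every packing } D\subseteq\bigcup_{T\subseteq S}M_T \text{ that pins } M_S \text{ has } |D|\ge |S|.
\end{equation}

\begin{theorem}[Aharoni and Haxell~\cite{AH00}]\label{thm:AH}
A bipartite hypergraph has a perfect matching if and only if it has a certificate.
\end{theorem}

Necessity is immediate: intersect a perfect matching with each $E_S$. Sufficiency implies, for instance, that a perfect matching exists if every $E_S$ contains a packing of more than $(r-1)(|S|-1)$ edges. This consequence led to Aharoni's proof of Ryser's conjecture for tripartite hypergraphs~\cite{Aha01}.

The second criterion uses \emph{Meshulam's game}, played on a graph $G$ by Prover and Adversary. In each round Prover names an edge. Adversary either \emph{deletes} that edge, or \emph{explodes} it by removing its two ends and all their neighbours. The game stops with score $\infty$ as soon as the graph has an isolated vertex. If no vertices remain, it stops with score equal to the number of explosions. Let $\Psi(G)$ be the largest score that Prover can guarantee. Let $G_S$ be the graph on $E_S$ in which distinct edges are adjacent when they collide.

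\begin{theorem}[\cite{AH00,Mes01,Mes03,ABZ07}]\label{thm:Mes}
If $\Psi(G_S)\ge|S|$ for every nonempty $S\subseteq A$, then $H$ has a perfect matching.
\end{theorem}

The number $\Psi(G_S)$ bounds the connectivity of the independence complex of $G_S$ from below, and the game is a standard way of applying the topological Hall theorem. Haxell's condition is a special case, since the edges of $H$ removed by one explosion are hit by $2r-3$ vertices of $B$. Haxell and Szab\'o~\cite{HS23} used the method to improve the integrality gap for the Santa Claus problem to $53/15$, but obtained no efficient algorithm.

Graf and Haxell~\cite[Section~8]{GH20} extended Annamalai's algorithm to independent transversals. They closed their paper by asking for algorithmic versions of the criteria that have only topological proofs.

\paragraph{Our results} We give a negative answer for Theorems~\ref{thm:AH} and~\ref{thm:Mes}. A certificate has exponentially many members, so we let a circuit describe it, and we let the solver point out that it is faulty.

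\begin{definition}\label{def:problem}
An instance of \AHP{} is an explicitly listed bipartite hypergraph $H$, together with a Boolean circuit that maps each nonempty $S\subseteq A$ to a set $M_S\subseteq E$. A solution is one of the following:
\begin{enumerate}
\item[(i)] a perfect matching of $H$;
\item[(ii)] a set $S$ for which $M_S$ is not a packing contained in $E_S$;
\item[(iii)] a set $S$ and a packing $D$ with $|D|<|S|$ that pins $M_S$, together with a set $T\subseteq S$ for each $e\in D$ such that $e\in M_T$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
\AHP{} is PPAD-complete. It remains PPAD-hard when the circuit is promised to describe a certificate and $H$ is a tripartite $3$-uniform hypergraph of maximum degree at most $3$.
\end{theorem}

So Theorem~\ref{thm:AH} is computationally equivalent to Brouwer's fixed point theorem. The equivalence begins at $r=3$, the first case beyond bipartite graphs. Annamalai needed only an $\epsilon$ of slack in Haxell's condition, but here no constant amount of slack is enough.

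\begin{theorem}\label{thm:slack}
For every integer $C\ge1$, \AHP{} is PPAD-hard on $(20C+1)$-uniform instances whose circuit describes a certificate satisfying \eqref{eq:cert} with $C|S|$ in place of $|S|$.
\end{theorem}

Meshulam's game is intractable in three senses.

\begin{theorem}\label{thm:game}
Consider the task of finding a perfect matching in a $21$-uniform bipartite hypergraph with $\Psi(G_S)\ge|S|$ for all nonempty $S\subseteq A$.
\begin{enumerate}
\item[(a)] It has no polynomial-time algorithm unless $\mathrm{P}=\mathrm{NP}$.
\item[(b)] Even when $\Psi(G_S)=\infty$ for all nonempty $S$, it has no polynomial-time algorithm unless $\mathrm{NP}=\mathrm{RP}$.
\item[(c)] It is PLS-hard even when the input includes a circuit that, for every $S$, plays a strategy scoring at least $|S|$ on $G_S$.
\end{enumerate}
\end{theorem}

These results concern the two criteria in full generality, and they leave room for efficient algorithms in particular applications. Theorem~\ref{thm:AH} is also often quoted in a weaker, merely sufficient form, in which $D$ ranges over all packings in $E_S$. Our proof places that form in PPAD, but we do not prove that it is hard.

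\paragraph{Context} An alternating tree argument is a local search: it changes a partial matching in simple steps that improve a potential. Such an argument places the search problem in PLS~\cite{JPY88}, even when it takes exponentially many steps. An argument that follows a path through a triangulation places the problem in PPAD~\cite{Pap94}. By Theorem~\ref{thm:main}, a local search proof of Theorem~\ref{thm:AH} would give $\mathrm{PPAD}\subseteq\mathrm{PLS}$. By Theorem~\ref{thm:game}(c), a PPAD algorithm for Theorem~\ref{thm:Mes} would give $\mathrm{PLS}\subseteq\mathrm{PPAD}$. Each inclusion fails relative to a suitable oracle~\cite{Mor01,BM04}.

\paragraph{Our techniques} For Theorem~\ref{thm:main} we reduce from \PC~\cite{DFHM24}. Each wire becomes a path with four edges. The two inner edges represent the values $0$ and $1$. The two outer edges can be packed together, and no edge of the path collides with both. This spare edge on each wire is exactly what a certificate needs. The main difficulty comes from sets $S$ that see only one of the two values of a wire. We handle them by keeping the outer edges out of every $M_T$ until $T$ sees both. For membership in PPAD, we replace the special triangulation of Aharoni and Haxell by a continuous process that can be evaluated in polynomial time.

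For Theorem~\ref{thm:game} we add \emph{guards}, which occur in no perfect matching. They give Prover an immediate win on every proper subset of $A$. On $A$ itself, they let Prover force Adversary to reveal a nearly perfect matching one edge at a time. Prover wins by exhibiting an edge that Adversary turned down and could have taken. A satisfying assignment, or a binary counter that tracks a local search, tells Prover which edges to offer.

\subsection{Related work}

The algorithm of~\cite{Ann16} builds on work on the Santa Claus problem~\cite{AFS12,AKS15}. It has been extended to independent transversals~\cite{GH20}, to their weighted version~\cite{GHH22}, and recently to reconfiguration~\cite{HH26}. All of these results use Haxell's combinatorial argument. We know of no earlier hardness result for Theorem~\ref{thm:AH} or Theorem~\ref{thm:Mes}.

Other existence theorems with topological proofs have been classified. Scarf's lemma is PPAD-complete~\cite{KPRST13}, finding fair independent sets in cycles is PPA-complete~\cite{Hav22}, and the colourful Carath\'eodory problem lies in $\mathrm{PPAD}\cap\mathrm{PLS}$~\cite{MMSS17}.

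Our chain of guards was suggested by the constructions of graphs without independent transversals due to Haxell and Wdowinski~\cite{HW24}. The counter in Section~\ref{sec:game} is in the spirit of the link between PLS and downward self-reducibility found by Harsha, Mitropolsky and Rosen~\cite{HMR23}.

\section{Preliminaries}

We use three standard facts about search problems.

\begin{definition}[\PC]
An instance is a set of nodes and a set of gates. Each gate involves three distinct nodes, and each node is an output of exactly one gate. Cycles are allowed. A solution assigns a value $\alpha(w)\in\{0,1,\bot\}$ to each node $w$ so that every gate is satisfied.
\begin{itemize}
\item A \textsf{NOR} gate has inputs $u,v$ and output $w$. If $\alpha(u)=\alpha(v)=0$, then $\alpha(w)=1$. If $\alpha(u)=1$ or $\alpha(v)=1$, then $\alpha(w)=0$.
\item A \textsf{PURIFY} gate has input $u$ and outputs $v,w$. At least one of $\alpha(v),\alpha(w)$ lies in $\{0,1\}$. If $\alpha(u)\in\{0,1\}$, then $\alpha(v)=\alpha(w)=\alpha(u)$.
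\end{itemize}
\end{definition}

\begin{theorem}[Deligkas, Fearnley, Hollender and Melissourgos~\cite{DFHM24}]\label{thm:pure}
\PC{} is PPAD-complete.
\end{theorem}

We may assume that each node is an input of at most one gate. If $u$ feeds several gates, grow a binary tree of \textsf{PURIFY} gates from $u$ and give each of those gates its own leaf. Whenever $u$ has value $0$ or $1$, all leaves have the same value as $u$. Hence a solution of the new instance restricts to a solution of the old one.

\begin{theorem}[\cite{Pap94}; {\cite[Proposition~2.2]{EY10}}]\label{thm:brouwer}
Suppose that each instance of a problem specifies a rational $\delta>0$ and a map $\Phi$ from a standard simplex to itself. Suppose that $\Phi$ can be evaluated at rational points in polynomial time, and that its Lipschitz constant is at most $2^{p}$ with $p$ polynomial in the instance size. Then finding a rational $\lambda$ with $\|\Phi(\lambda)-\lambda\|_\infty\le\delta$ is in PPAD.
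\end{theorem}

Finally, PLS~\cite{JPY88} consists of the search problems that reduce to the following one. We are given circuits
\[
\nxt:\{0,1\}^\ell\to\{0,1\}^\ell\qquad\text{and}\qquad \val:\{0,1\}^\ell\to\{0,\dots,2^m-1\}.
\]
We must find a \emph{local optimum}, meaning a point $x$ with $\val(\nxt(x))\le\val(x)$.

\section{The Reduction}\label{sec:reduction}

Fix an instance of \PC{} in which each node is an input of at most one gate.

\subsection{The Hypergraph}

We describe a graph with vertex set $B$ and assign each of its edges to an \emph{owner} in $A$. An edge together with its owner is an edge of $H$, and we use the same name for both. The graph is the disjoint union of the following paths, whose edges are listed in order.
\begin{itemize}
\item For each node $w$, a path $P_w$ with edges $p_w^0,s_w^0,s_w^1,p_w^1$. If $w$ is not an input of any gate, we omit $p_w^0$ and $p_w^1$.
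\item For each \textsf{NOR} gate $\gamma$ with inputs $u,v$, a path $Q_\gamma$ with edges $q_u,q_v$ and a path $O_\gamma$ with edges $o_u,o_\gamma,o_v$.
\end{itemize}
For each gate $\gamma$, let $A_\gamma$ consist of a vertex $a_\gamma$ and two vertices $a_u^0,a_u^1$ for each input $u$ of $\gamma$. The set $A$ is the disjoint union of the sets $A_\gamma$. Ownership is as follows.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l}
\multicolumn{2}{c}{\textsf{PURIFY}, input $u$, outputs $v,w$}\\ \hline
$a_u^0$ & $p_u^0,\ s_v^0$\\
$a_u^1$ & $p_u^1,\ s_w^1$\\
$a_\gamma$ & $s_v^1,\ s_w^0$
\end{tabular}
\qquad\qquad
\begin{tabular}{c|l}
\multicolumn{2}{c}{\textsf{NOR}, inputs $u,v$, output $w$}\\ \hline
$a_u^0$ & $p_u^0,\ q_u,\ s_w^1$\\
$a_v^0$ & $p_v^0,\ q_v$\\
$a_u^1$ & $p_u^1,\ o_u$\\
$a_v^1$ & $p_v^1,\ o_v$\\
$a_\gamma$ & $o_\gamma,\ s_w^0$
\end{tabular}
\end{center}

Every edge has exactly one owner. Since paths are bipartite, $H$ is tripartite. Each vertex of $A$ lies in at most three edges, and each vertex of $B$ in at most two.

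\subsection{The Certificate}

Fix a nonempty $S\subseteq A$. A node $u$ is \emph{full} if it is an input of a gate and $a_u^0,a_u^1\in S$. Every edge of $E_S$ is \emph{active} for $S$, with two exceptions:
\begin{itemize}
\item $p_u^b$ is active only if $u$ is full;
\item $o_\gamma$ is active only if, besides its owner $a_\gamma$, both $a_u^0$ and $a_v^0$ lie in $S$, where $u,v$ are the inputs of $\gamma$.
\end{itemize}
Edges outside $E_S$ are not active. An edge that is active for a subset of $S$ is also active for $S$.

We choose $M_S$ path by path, breaking ties in a fixed order.
\begin{enumerate}
\item On $P_w$, take $p_w^0$ and $p_w^1$ if $w$ is full. Otherwise take one active edge, if there is one.
\item On $Q_\gamma$, take one active edge, if there is one.
\item On $O_\gamma$, take $o_\gamma$ if it is active. Otherwise take all active edges.
\end{enumerate}
Then $M_S$ is a packing of active edges. A circuit for the map $S\mapsto M_S$ can be built in polynomial time.

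\section{Analysis}\label{sec:analysis}

\begin{lemma}\label{lem:sound}
Let $M$ be a perfect matching of $H$. Put $\alpha(w)=b$ if $s_w^b\in M$, and put $\alpha(w)=\bot$ if neither $s_w^0$ nor $s_w^1$ lies in $M$. Then $\alpha$ solves the \PC{} instance.
\end{lemma}

\begin{proof}
The assignment is well defined because $s_w^0$ and $s_w^1$ collide. If an input $u$ has $\alpha(u)=b\in\{0,1\}$, then $p_u^b\notin M$, so $a_u^b$ is matched by one of its other edges.

Consider a \textsf{PURIFY} gate. The vertex $a_\gamma$ is matched by $s_v^1$ or $s_w^0$, so one output has a value in $\{0,1\}$. If $\alpha(u)=0$, then $s_v^0\in M$, which excludes $s_v^1$ and forces $s_w^0\in M$. If $\alpha(u)=1$, then $s_w^1\in M$, which excludes $s_w^0$ and forces $s_v^1\in M$.

Consider a \textsf{NOR} gate. If an input has value $1$, then $o_u$ or $o_v$ lies in $M$. This excludes $o_\gamma$ and forces $s_w^0\in M$. If both inputs have value $0$, then $q_v\in M$. This excludes $q_u$ and forces $s_w^1\in M$.
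\end{proof}

\begin{lemma}\label{lem:cert}
For every nonempty $S$, each active edge collides with at most one edge of $M_S$, and $|M_S|\ge|S|$. Consequently the family $(M_S)$ is a certificate.
\end{lemma}

\begin{proof}
There are two ways for $M_S$ to have two edges on one path. They may be $p_w^0,p_w^1$, and no edge collides with both. Or they may be $o_u,o_v$, in which case $o_\gamma$ is inactive. This proves the first assertion.

For the second, let $f$ be the number of full nodes. For a gate $\gamma$, let $d_\gamma$ be the number of its inputs $u$ with $S\cap\{a_u^0,a_u^1\}\ne\emptyset$, plus one if $a_\gamma\in S$. Then
\[
|S|=f+\sum_\gamma d_\gamma .
\]
Call a node $w$ \emph{lit} if $s_w^0$ or $s_w^1$ is active. Let $c_\gamma$ be the number of lit outputs of $\gamma$, plus the number of edges of $M_S$ on $Q_\gamma$ and $O_\gamma$ if $\gamma$ is a \textsf{NOR} gate. The packing $M_S$ has two edges on $P_w$ if $w$ is full, and one if $w$ is lit but not full. Hence
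\[
|M_S|\ge f+\sum_\gamma c_\gamma ,
\]
and it suffices to show that $c_\gamma\ge d_\gamma$ for every gate.

Let $\gamma$ be a \textsf{PURIFY} gate. If $a_\gamma\in S$, then both outputs are lit, so $c_\gamma=2\ge d_\gamma$. Otherwise $d_\gamma\le1$, and $d_\gamma=1$ implies that an output is lit.

Let $\gamma$ be a \textsf{NOR} gate. Suppose first that $a_u^0,a_v^0\in S$. Then $w$ is lit and $M_S$ has an edge on $Q_\gamma$, which accounts for the two inputs. If also $a_\gamma\in S$, then $o_\gamma\in M_S$ accounts for it. Now suppose that at most one of $a_u^0,a_v^0$ lies in $S$, so that $o_\gamma$ is inactive. Then each vertex of $S\cap A_\gamma$ adds its own unit to $c_\gamma$. The vertex $a_u^0$ or $a_v^0$ gives an edge on $Q_\gamma$, the vertices $a_u^1$ and $a_v^1$ give $o_u$ and $o_v$, and $a_\gamma$ makes $w$ lit. Thus $c_\gamma\ge|S\cap A_\gamma|\ge d_\gamma$.

Finally, every edge of $\bigcup_{T\subseteq S}M_T$ is active for $S$. So at least $|M_S|\ge|S|$ such edges are needed to pin $M_S$.
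\end{proof}

These two lemmas give the hardness in Theorem~\ref{thm:main}. Notice that Lemma~\ref{lem:cert} did not need the pinning edges to form a packing. Using that requirement, we can create any constant amount of slack.

\begin{proof}[Proof of Theorem~\ref{thm:slack}]
Put $k=10C$ and replace each vertex of $B$ by a $k\times k$ array of new vertices. At most two edges contain the old vertex. Assign the rows of the array to one of them and the columns to the other. Replace each edge $e$ by $k$ copies. The $i$th copy consists of the owner of $e$ and the $i$th row or column assigned to $e$ in each of its two arrays.

The new hypergraph is $(2k+1)$-uniform. Distinct copies of one edge do not collide, and copies of different edges collide exactly when the originals do. A perfect matching therefore projects to a perfect matching of $H$, and Lemma~\ref{lem:sound} applies.

Let $M_S'$ be the packing of all copies of edges of $M_S$. Let $D\subseteq\bigcup_{T\subseteq S}M_T'$ be a packing that pins $M_S'$. The originals of the edges in $D$ form a packing $D_0$ of active edges. Call $e\in M_S$ \emph{saturated} if all its copies lie in $D$. An edge of $M_S$ that collides with no other edge of $D_0$ must be saturated. This happens in two situations.
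\begin{itemize}
\item If $w$ is full, then $D_0$ omits $s_w^0$ or $s_w^1$. So $p_w^0$ or $p_w^1$ is saturated.
\item Call an active edge \emph{lonely} if it collides with no other active edge. By the three rules, a lonely edge lies in $M_S$. So it is saturated.
\end{itemize}

Associate with a gate $\gamma$ the paths of its inputs and outputs, and also $Q_\gamma$ and $O_\gamma$ if they exist. We claim that if $S$ meets $A_\gamma$, then one of these paths has a saturated edge. We may assume that no input or output of $\gamma$ is full, and we look for a lonely edge.

Let $\gamma$ be a \textsf{PURIFY} gate. At most one of $a_u^0,a_u^1$ lies in $S$. If $a_\gamma\notin S$, then $s_v^0$ or $s_w^1$ is lonely. If $a_\gamma\in S$, then $s_v^1$ is lonely when $a_u^0\notin S$, and $s_w^0$ is lonely when $a_u^1\notin S$.

Let $\gamma$ be a \textsf{NOR} gate. If exactly one of $a_u^0,a_v^0$ lies in $S$, its edge on $Q_\gamma$ is lonely. If both do, then $a_u^1,a_v^1\notin S$. In that case $o_\gamma$ is lonely when $a_\gamma\in S$, and $s_w^1$ is lonely when $a_\gamma\notin S$. If neither does, then $o_\gamma$ and $s_w^1$ are inactive. At least one of $o_u,o_v,s_w^0$ is then active, and it is lonely. This proves the claim.

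The set $S$ meets at least $|S|/5$ of the sets $A_\gamma$, and each path is associated with at most two gates. So there are at least $|S|/10$ saturated edges, and $|D|\ge k|S|/10=C|S|$.
\end{proof}

\section{The Fixed Point Map}\label{sec:member}

We now put \AHP{} in PPAD, for hypergraphs of any uniformity. Let $n=|A|$. We may assume that every $a\in A$ lies in an edge, since otherwise $S=\{a\}$ gives a solution of type (ii) or (iii).

For nonempty $S\subseteq A$ and $F\subseteq E$, call the pair $(S,F)$ \emph{good} if $M_S$ is a packing in $E_S$ and $F$ does not pin it. For a good pair, let $z(S,F)$ be the first edge of $M_S$ that collides with no edge of $F$. For any other pair, let $z(S,F)$ be the first edge of $E_S$.

For $x\in\mathbb{R}_{\ge0}^E$ and $\sigma\ge0$, put $F_x(\sigma)=\{e: x_e>\sigma/n\}$. For $t\ge0$, define $\Theta_S(x,t)\in\mathbb{R}_{\ge0}^E$ by
\[
\Theta_S(x,t)_e=\max\{x_e-t/n,\,0\}+\operatorname{length}\{\sigma\in[0,t): z(S,F_x(\sigma))=e\}.
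\]
In words, the old weights decay at rate $1/n$ for time $t$. Meanwhile new weight is added at rate $1$ to an edge of $M_S$ that avoids the old edges still present.

\begin{lemma}\label{lem:step}
Let $x$ and $x'$ each have at most $k\le n-1$ nonzero entries, and let $t,t'\ge0$.
\begin{enumerate}
\item[(a)] $\Theta_S(x,t)$ has at most $k+1$ nonzero entries.
\item[(b)] $\|\Theta_S(x,t)\|_1\ge\|x\|_1+t/n$.
\item[(c)] $\|\Theta_S(x,t)-\Theta_S(x',t')\|_1\le(2n+1)\|x-x'\|_1+2|t-t'|$.
\item[(d)] Suppose that the support of $x$ is a packing and that $(S,F_x(\sigma))$ is good for all $\sigma\in[0,t)$. Then the support of $\Theta_S(x,t)$ is a packing contained in $F_x(0)\cup M_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first term in the definition has support $F_x(t)$. The sets $F_x(\sigma)$ decrease with $\sigma$, so at most $1+|F_x(0)|-|F_x(t)|$ different ones occur for $\sigma\in[0,t)$. Each contributes one edge to the second term, which gives (a). At most $kt/n$ weight decays and exactly $t$ is added, which gives (b).

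For (c), first change $x$ to $x'$. The first term moves by at most $\|x-x'\|_1$. The sets $F_x(\sigma)$ and $F_{x'}(\sigma)$ differ only for $\sigma$ in a set of length at most $n\|x-x'\|_1$, so the second term moves by at most twice that length. Changing $t$ to $t'$ then moves each term by at most $|t-t'|$.

For (d), the edges receiving new weight all lie in the packing $M_S$. Each of them avoids some $F_x(\sigma)$ with $\sigma<t$, and hence collides with no edge of $F_x(t)$.
\end{proof}

Let $\Delta=\{\lambda\in\mathbb{R}_{\ge0}^A:\sum_a\lambda_a=1\}$. Given $\lambda\in\Delta$, list $A$ as $a_1,\dots,a_n$ in nonincreasing order of $\lambda$. Put $S_j=\{a_1,\dots,a_j\}$ and $t_j=\lambda_{a_j}-\lambda_{a_{j+1}}$, where $\lambda_{a_{n+1}}=0$. Define
\[
x^0=0,\qquad x^j=\Theta_{S_j}(x^{j-1},t_j)\quad(1\le j\le n).
\]
By Lemma~\ref{lem:step}(a), $x^j$ has at most $j$ nonzero entries. A stage with $t_j=0$ changes nothing, so $x^n$ does not depend on how ties are broken. Let $m_a(\lambda)=\sum_{e\ni a}x^n_e$.

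\begin{lemma}\label{lem:mass}
The map $m$ is computable in polynomial time at rational points, and it is $4(2n+1)^n$-Lipschitz in the $\ell_1$ norm. Moreover $m_a(\lambda)\le\lambda_a$ for every $a$, and $\sum_a m_a(\lambda)\ge1/n^2$.
\end{lemma}

\begin{proof}
Within a stage, $F_x(\sigma)$ changes only at the points $\sigma=nx_e$. Each stage multiplies a common denominator of all the numbers by at most $n$. This gives the running time.

If $\lambda$ and $\lambda'$ admit the same ordering of $A$, then $\sum_j|t_j-t_j'|\le2\|\lambda-\lambda'\|_1$. For such points the Lipschitz bound follows by iterating Lemma~\ref{lem:step}(c). Every segment in $\Delta$ splits into finitely many pieces that each admit one ordering, so the bound holds throughout $\Delta$.

Edges at $a_i$ gain weight only in stages $j\ge i$, so $m_{a_i}(\lambda)\le\sum_{j\ge i}t_j=\lambda_{a_i}$. By Lemma~\ref{lem:step}(b), the total weight is at least $\sum_jt_j/n=\lambda_{a_1}/n\ge1/n^2$.
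\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cert}, every solution of the instance of Section~\ref{sec:reduction} is a perfect matching. Hardness now follows from Lemma~\ref{lem:sound} and Theorem~\ref{thm:pure}.

For membership, put
\[
g_a(\lambda)=\max\{n^{-3}-m_a(\lambda),\,0\},\qquad
\Phi(\lambda)=\frac{\lambda+g(\lambda)}{1+\|g(\lambda)\|_1},\qquad \delta=\frac1{4n^6}.
\]
By Lemma~\ref{lem:mass}, Theorem~\ref{thm:brouwer} applies to $\Phi:\Delta\to\Delta$. It remains to turn a point $\lambda$ with $\|\Phi(\lambda)-\lambda\|_\infty\le\delta$ into a solution.

Some vertex $a$ has $\lambda_a\ge m_a(\lambda)\ge n^{-3}$, and hence $g_a=0$. Since $\|g\|_1\le1$,
\[
\delta\ge\lambda_a-\Phi(\lambda)_a=\frac{\lambda_a\|g\|_1}{1+\|g\|_1}\ge\frac{\|g\|_1}{2n^3}.
\]
So $\|g\|_1\le1/(2n^3)$, and $m(\lambda)$ is positive in every coordinate. The support of $x^n$ has at most $n$ edges, so it has exactly one edge at each vertex of $A$.

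If every pair $(S_j,F)$ used in computing $x^n$ is good, then this support is a packing by Lemma~\ref{lem:step}(d). It is therefore a perfect matching. Otherwise, take a pair $(S_j,F)$ that is used and is not good, with $j$ as small as possible. By parts (a) and (d) of Lemma~\ref{lem:step}, $F$ is a packing of at most $j-1$ edges from $\bigcup_{i<j}M_{S_i}$. So $S_j$ gives a solution of type (ii) or (iii).
\end{proof}

\section{Meshulam's Game}\label{sec:game}

In this section we work with a graph whose vertices are partitioned into classes. An \emph{independent transversal} is an independent set with one vertex in each class.

A partitioned graph of maximum degree at most $20$ defines a $21$-uniform bipartite hypergraph, as follows. Let $A$ be the set of classes. The hyperedge of a vertex $v$ consists of the class of $v$, the graph edges at $v$, and enough new private elements to reach size $21$. Then $G_S$ is the subgraph induced by the classes in $S$, and the perfect matchings are the independent transversals.

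\subsection{Checkers and Guards}

Consider an acyclic Boolean circuit in which each gate has one or two predecessors, each node has at most two successors, and each gate has a directed path to the single output gate. Any circuit can be put in this form in polynomial time. Its \emph{checker} is a graph with the following classes, in this order.
\begin{enumerate}
\item For each input node, a class of two vertices with \emph{values} $0$ and $1$.
\item For each gate, in topological order, a class with one vertex for each assignment of bits to the predecessors of the gate. The value of that vertex is the resulting output of the gate. The class also has a \emph{blank} vertex, which has no value.
\item A \emph{flag} class $\{\mathsf{on},\mathsf{off}\}$.
\end{enumerate}
A gate vertex that assigns $b$ to a predecessor is joined to every vertex in that predecessor's class that does not have value $b$. The vertex $\mathsf{on}$ is joined to every vertex in the output gate's class that does not have value $1$.

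The \emph{run} of an input is the independent set of input and gate vertices that records its evaluation. Working back from the output gate, we see that the independent transversals containing $\mathsf{on}$ are exactly the runs of accepted inputs, extended by $\mathsf{on}$ as the flag.

Each class has a \emph{rest vertex}: the vertex of value $0$ for an input, the blank for a gate, and $\mathsf{off}$ for the flag. A rest vertex has no neighbour in an earlier class, and $\mathsf{off}$ has no neighbour at all.

Let $G$ be the disjoint union of checkers $K_1,\dots,K_m,K_0$, where $m\ge0$, with the vertex $\mathsf{off}$ of $K_0$ deleted. List its classes as $V_1,\dots,V_N$, taking the checkers in the order shown. Thus $V_N$ contains only the vertex $\mathsf{on}$ of $K_0$, which we call the \emph{root}.

Form $G^+$ by adding, for each $i<N$, a \emph{guard} $h_i$ that is joined exactly to the vertices of $V_i$. The guard $h_i$ is placed in class $i+1$. The symbol $V_i$ continues to denote the original vertices of class $i$. A vertex of $G$ has at most $10$ neighbours in earlier classes of $G$, at most $9$ in later ones, and at most one adjacent guard. A guard has at most $5$ neighbours. So $G^+$ has maximum degree at most $20$.

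\begin{lemma}\label{lem:guards}
Every independent transversal of $G^+$ reveals an input accepted by the circuit of $K_0$. For every nonempty proper subset $S$ of the classes, the subgraph of $G^+$ induced by $S$ has an isolated vertex.
\end{lemma}

\begin{proof}
Class $1$ contains no guard. A transversal that uses a vertex of $V_i$ cannot use $h_i$, so it uses a vertex of $V_{i+1}$. By induction it uses no guard. In particular it contains the root, and hence the run of an accepted input.

If $i\notin S$ and $i+1\in S$ for some $i\ge1$, then $h_i$ is isolated. Otherwise $S=\{1,\dots,k\}$ with $k<N$. Then the rest vertex of $V_k$ is isolated, because all its neighbours, including $h_k$, lie in later classes.
\end{proof}

Only the game on the whole of $G^+$ remains to be won.

\subsection{Interviews}

To \emph{interview} $V_i$, where $i<N$, Prover names the edges $h_iv$ for the vertices $v\in V_i$ still present, one at a time, until Adversary explodes one. The vertex whose edge is exploded is \emph{chosen}. The vertices whose edges were deleted are \emph{refused}. We specify only Prover's \emph{first choice}, the vertex named first. The others follow in any order.

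If no vertex is chosen, then $h_i$ is isolated and the score is $\infty$. We ignore from now on the plays that end with an isolated vertex during the interviews, since Prover wins them.

Prover will interview each of $V_1,\dots,V_{N-1}$ once, in an adaptive order. An interview of $V_i$ removes $h_i$, the vertices of $V_i$ that were not refused, and the $G$-neighbours of the chosen vertex. It removes no other guard and deletes no edge of $G$. Hence the chosen vertices are independent in $G$, and interviews in one checker do not affect another.

Say that a vertex \emph{survives} if it is refused or is the root, and no neighbour of it in $G$ is ever chosen. After all the interviews there have been $N-1$ explosions, and exactly the survivors remain. If there is a survivor, the game cannot end without another explosion or an isolated vertex. \emph{So Prover scores at least $N$ whenever some vertex survives.}

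To \emph{clear} a checker, Prover interviews its remaining classes (other than $V_N$) in order, with the rest vertex as first choice each time.

\begin{lemma}\label{lem:clear}
Suppose that the classes of a checker $K$ interviewed so far are an initial segment of its input and gate classes, and possibly its flag, with $\mathsf{off}$ chosen. Suppose that the last class of this segment has a refused vertex $v$ with no chosen neighbour. If Prover clears $K$, then the last rest vertex refused during clearing survives. If none is refused, then $v$ survives.
\end{lemma}

\begin{proof}
Each rest vertex is present when its turn comes. Indeed, its neighbours in $G$ lie in later classes, from which nothing but $\mathsf{off}$ has been chosen. Let $v'$ be the last rest vertex refused during clearing, or $v$ if there is none. No vertex chosen from an earlier class is adjacent to $v'$. Every vertex chosen from a later class of $K$ is a rest vertex, so it is not adjacent to $v'$ either.
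\end{proof}

To \emph{steer} $K$ towards an input $y$, Prover interviews its remaining input and gate classes in order, with the vertex from the run of $y$ as first choice. After the first interview in which that choice is refused, Prover switches to clearing $K$.

\begin{lemma}\label{lem:steer}
Let $y$ be accepted by the circuit of $K$. Suppose that the input classes of $K$ interviewed so far form an initial segment, that their chosen values agree with $y$, and that no gate class has been interviewed. Suppose also that $K=K_0$, or that the flag of $K$ has been interviewed and $\mathsf{on}$ was refused. If Prover steers $K$ towards $y$, then a vertex of $K$ survives.
\end{lemma}

\begin{proof}
Until a first choice is refused, every chosen vertex of $K$ is $\mathsf{off}$ or belongs to the run of $y$. So the next vertex of the run is present and has no chosen neighbour. If it is refused, Lemma~\ref{lem:clear} applies. If the whole run is chosen, then $\mathsf{on}$ survives.
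\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
By Lemma~\ref{lem:guards}, $\Psi(G_S)=\infty$ for every nonempty proper subset $S$ of the classes. The same lemma shows that a perfect matching yields an input accepted by the circuit of $K_0$.

\medskip\noindent(a) Take $m=0$ and let $K_0$ be the checker of a given circuit. If the circuit accepts some $y$, then Prover steers towards $y$ and scores at least $N$, by Lemma~\ref{lem:steer}. An algorithm as in (a) would therefore find an accepted input for every satisfiable circuit.

\medskip\noindent(b) Suppose that $y$ is the only accepted input. We show that the same strategy leaves an isolated vertex. If nothing is refused, then only the root survives.

Otherwise the chosen vertices do not form the run of $y$. By uniqueness they do not form the run of any accepted input, so the root does not survive. Let $v$ be the first choice in the last class where a refusal occurred. By Lemma~\ref{lem:clear}, $v$ survives. There are no refused vertices in later classes, and $v$ has no neighbour in its own class. Also, either $v$ is a rest vertex or there are no refused vertices in earlier classes. So no survivor is adjacent to $v$, and $\Psi(G^+)=\infty$.

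An algorithm as in (b) would thus solve every uniquely satisfiable circuit. By the theorem of Valiant and Vazirani~\cite{VV86}, this implies $\mathrm{NP}=\mathrm{RP}$.

\medskip\noindent(c) Take circuits $\nxt$ and $\val$, with values in $\{0,\dots,2^m-1\}$. Let $K_0$ be the checker of a circuit that accepts exactly the local optima. For $1\le i\le m$, let $K_i$ be the checker of a circuit that accepts a pair $(x,y)$ exactly when
\[
\val(y)\ge\val(x)+2^{m-i}.
\]
The input classes for $x$ precede those for $y$. A perfect matching reveals a local optimum, so it remains to give Prover an efficient strategy.

Prover keeps a \emph{current point}, initially $0^\ell$, and does the following for $i=1,\dots,m$. Write $x_i$ for the current point at the start of round $i$.
\begin{enumerate}
\item Interview the $x$-classes of $K_i$ in order, with the bits of $x_i$ as first choices. If one is refused, clear $K_i$ and stop. By Lemma~\ref{lem:clear} there is a survivor.
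\item Otherwise interview the flag of $K_i$, with first choice $\mathsf{on}$.
\item If $\mathsf{on}$ is chosen, interview the remaining classes of $K_i$ in any way. The chosen vertices form an independent transversal of $K_i$, so they give an accepted pair $(x_i,y_i)$. Make $y_i$ the current point.
\item If $\mathsf{on}$ is refused, call $K_i$ \emph{open} and postpone its remaining interviews. The current point does not change.
\end{enumerate}
Suppose that all $m$ rounds are completed, and let $x^*$ be the current point. If $x^*$ is a local optimum, Prover steers $K_0$ towards it.

Otherwise put $y=\nxt(x^*)$, so that $\val(y)\ge\val(x^*)+1$. Some checker is open, since otherwise $\val(x^*)\ge\sum_{i=1}^m2^{m-i}=2^m-1$ and $\val(y)$ would be out of range. Let $K_i$ be the last open checker. Each later round $j$ raised the value of the current point by at least $2^{m-j}$, so
\[
\val(y)\ge\val(x_i)+\sum_{j=i+1}^m2^{m-j}+1=\val(x_i)+2^{m-i}.
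\]
Thus $(x_i,y)$ is accepted by the circuit of $K_i$, and Prover steers $K_i$ towards it.

In both cases Lemma~\ref{lem:steer} provides a survivor. Once a survivor is secured, Prover conducts all outstanding interviews in any way and then names arbitrary edges. The score is at least $N$. Each move is computable in polynomial time from the history of the game, so a circuit for this strategy can be built in polynomial time.
\end{proof}

\section{Conclusion and Open Problems}

Haxell's condition, with a little slack, yields a polynomial-time algorithm for every fixed $r$. We have shown that Theorems~\ref{thm:AH} and~\ref{thm:Mes} do not, under standard assumptions. An efficient algorithm for one of their applications must therefore use more than the existence of a certificate or of a winning strategy.

Our results do not settle Annamalai's question~\cite{Ann16} of whether the running time for Haxell's condition can depend polynomially on $r$ or on $1/\epsilon$. They also leave open the sufficient form of Theorem~\ref{thm:AH}. The reduction in Section~\ref{sec:reduction} relies on keeping inactive edges out of the pinning set, and that form allows them.

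\begin{question}
Is \AHP{} still PPAD-hard when no packing of fewer than $|S|$ edges of $E_S$ pins $M_S$, for any $S$?
\end{question}

\begin{question}
Does Theorem~\ref{thm:game} hold for $3$-uniform hypergraphs?
\end{question}

\end{document}
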